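\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ccote}[Lemma]{}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}

\title{On the classification of chain spaces in $\R^d$\\
{\small (Walker's conjecture for chains with an arbitrary base)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain space consists of the polygons in $\R^d$ with given side lengths and one side held fixed. We make no assumption on the fixed side. For all $d\geq2$, the mod $2$ cohomology ring of a generic chain space determines the chamber of its length-vector, up to permutation. The integral cohomology ring classifies these spaces up to diffeomorphism if and only if $d$ is odd or $d\in\{2,4,8\}$, and in these dimensions we make the classification explicit.
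\end{abstract}

\begin{center}
{\small MSC classes: 55R80, 70G40, 57R19}
\end{center}

\section*{Introduction}

Let $n\geq3$ and $d\geq2$. Put $m=d-1$ and $[n]=\{1,\dots,n\}$, and let $e$ be the first basis vector of $\R^d$. A \emph{length-vector} $\ell\in\R^n_{>0}$ and an index $k\in[n]$, the \emph{base}, define the \emph{chain space}
$$
\C_k(\ell)=\Big\{z\in(S^m)^n\ \Big|\ \sum_{i=1}^n\ell_iz_i=0,\ z_k=-e\Big\}.
$$
For $J\subset[n]$ write $\ell_J=\sum_{i\in J}\ell_i$, and write $J+i$ and $J-i$ for $J\cup\{i\}$ and $J-\{i\}$. The set $J$ is \emph{short} if $\ell_J<\ell_{[n]-J}$, and \emph{long} if its complement is short. The vector $\ell$ is \emph{generic} if each subset is one or the other. Then $\C_k(\ell)$ is a closed orientable manifold of dimension $(n-2)m-1$. Two generic vectors lie in the same \emph{chamber} if they have the same short subsets. In that case $\C_k(\ell)$ and $\C_k(\ell')$ are $O(d-1)$-equivariantly diffeomorphic \cite[Lemma~1.2]{Ha2}.

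\emph{Throughout, length-vectors are generic and ordered:} $\ell_1\leq\dots\leq\ell_n$. Ordering loses nothing, since $k$ is arbitrary. The case $k=n$ is called \emph{dominated}.

Farber, Hausmann and Sch\"utz \cite[Theorem~A]{FHS2} proved that, for $d\geq3$, a dominated chain space is determined up to equivariant diffeomorphism by its cohomology ring over $\Z_2$ or $\Z$. They asked whether the mod $2$ statement holds for $d=2$, whether other coefficients can be used, and what happens without domination. Our first theorem bears on all three questions.

\begin{thmA}
Let $d\geq2$ and let $\F$ be a field. Suppose that $\F$ has characteristic $2$, or that $d$ is even, or that $k=k'=n$. If the graded algebras $H^*(\C_k(\ell);\F)$ and $H^*(\C_{k'}(\ell');\F)$ are isomorphic, then $\ell$ and $\ell'$ lie in the same chamber. The converse holds if $d\neq3$.
\end{thmA}

In particular, the theorem of \cite{FHS2} holds for every $d\geq2$ and over every field. The restrictions in Theorem~A are needed (see \ref{sharp}).

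It remains to understand how the space depends on the base. Write $i\preceq j$ if, for all $I\subset[n]-\{i,j\}$, the set $I+i$ is short whenever $I+j$ is. This is a total preorder, and $i\leq j$ implies $i\preceq j$. Let $\sim$ and $\prec$ be the associated equivalence and strict order. If $k\sim k'$, exchanging $k$ and $k'$ preserves the chamber, so $\C_k(\ell)\approx\C_{k'}(\ell)$.

Call $k<n$ \emph{tame} if it satisfies the following two conditions.
\begin{itemize}
\item[(T1)] If $j\notin\{k,n\}$ and $\{j,k,n\}$ is short, then $j\preceq k$.
\item[(T2)] There is no partition $[n]-\{k,n\}=I\sqcup I'\sqcup\{a,b\}$, with $a\neq b$, such that $I+k+n$ and $I'+k+n$ are both short.
\end{itemize}
By convention, $n$ satisfies both conditions and is tame.

\begin{thmB}
Let $d\geq2$ be odd or equal to $2$, $4$ or $8$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\C_k(\ell)$ and $\C_{k'}(\ell')$ are diffeomorphic.
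\item[(b)] $H^*(\C_k(\ell);\Z)$ and $H^*(\C_{k'}(\ell');\Z)$ are isomorphic graded rings.
\item[(c)] $\ell$ and $\ell'$ lie in the same chamber and, if $d$ is odd, either $k\sim k'$ or both $k$ and $k'$ are tame.
\end{itemize}
For every other $d$, Condition {\rm(b)} does not even imply that the two spaces are homotopy equivalent.
\end{thmB}

In the other dimensions we get almost all of the classification.

\begin{thmC}
Let $d$ be even, $d\neq2,4,8$. If $k$ is tame, then $\C_k(\ell)$ is diffeomorphic to $\C_n(\ell)$. If $\C_k(\ell)$ and $\C_{k'}(\ell')$ are homotopy equivalent, then $\ell$ and $\ell'$ lie in the same chamber, and either $k\sim k'$ or both $k$ and $k'$ satisfy {\rm(T1)}.
\end{thmC}

In each chamber, the indices satisfying (T1) but not (T2) form at most one $\sim$-class. Theorem~C does not say whether this class gives the same manifold as $k=n$, and we do not settle this in general. Both answers occur (see \ref{open}).

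For $d=2$ and integral coefficients, the recovery of the chamber is Walker's conjecture \cite{Wa}, proved in \cite{FHS1} and \cite{Sz}. Our argument for $d=2$ borrows from \cite{Sz} the list of special types and the use of annihilators. It needs neither the conjugation involution nor fundamental groups, and works over any field. For $d\geq3$, Farber and Fromm \cite{FF} showed that the space of polygons with \emph{no} side fixed is classified by its mod $2$ cohomology ring. The case $d\geq3$, $\F=\Z_2$ of Theorem~A is a short step from their computation. The chain spaces with $n=4$ were classified by Hausmann \cite{Ha1}.

The proofs are arranged as follows. Section~\ref{S1} contains the combinatorics. There, an argument of Chow \cite{Ch} on threshold functions replaces the theorem of Gubeladze used in earlier papers. Section~\ref{S2} computes a subring of the cohomology for any base, and Section~\ref{S3} proves Theorem~A. In Section~\ref{S4}, bases are distinguished by a quadratic operation. In Section~\ref{S5} we show that changing the base twists the manifold by the clutching function of $TS^m$, and we undo this twist for a tame base. Theorems~B and~C follow in Section~\ref{S6}.

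\section{Short subsets}\label{S1}

If $\{n\}$ is long, all the $\C_k(\ell)$ are empty and all indices are tame. This happens for one chamber, which we exclude from now on. The simplicial complex
$$
\Delta=\Delta(\ell)=\{J\subset[n-1]\mid J+n\text{ is short}\}
$$
determines the chamber. We count $\emptyset$ as a face. For $j<n$, let $\deg j$ be the number of faces containing $j$. Let $\T$ be the set of long three-element subsets of $[n-1]$.

\begin{Lemma}\label{order}
If $i\prec j$, there is a partition $[n]-\{i,j\}=I\sqcup I'$ with $I+i$ and $I'+i$ short. For $i,j<n$, one has $i\preceq j$ if and only if $\deg i\geq\deg j$.
\end{Lemma}

\begin{proof}
If $i\prec j$, choose $I$ with $I+i$ short and $I+j$ long. Taking complements, $I'+i$ is short and $I'+j$ is long. If $i\preceq j$, replacing $j$ by $i$ injects the faces containing $j$ but not $i$ into those containing $i$ but not $j$. When $i\prec j$, the one of $I,I'$ that contains $n$ shows that this map is not onto.
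\end{proof}

\begin{Lemma}[Chow]\label{chow}
The numbers $|\Delta|,\deg1,\dots,\deg(n-1)$ determine $\Delta$.
\end{Lemma}

\begin{proof}
Let $\Delta'$ have the same numbers. Then $\sum_{J\in\Delta}\ell_J=\sum_{J\in\Delta'}\ell_J$. So the sums of $\ell_J$ over $\Delta-\Delta'$ and over $\Delta'-\Delta$ are equal, and they have equally many terms. The terms of the first are smaller than $\frac12\ell_{[n]}-\ell_n$ and those of the second are larger. Hence both sums are empty.
\end{proof}

\begin{Lemma}\label{rank}
Let $R$ be a vector space with a basis $(y_I)_{I\in\Gamma}$, where $\Gamma$ is a family of subsets of $[n-1]$. Let $y_j$ act on $R$ by $y_jy_I=\pm y_{I+j}$ if $j\notin I$ and $I+j\in\Gamma$, and by $y_jy_I=0$ otherwise. If $c_j\neq0$, the rank of $\sum c_iy_i$ is at least that of $y_j$.
\end{Lemma}

\begin{proof}
Take the columns $I$ and the rows $I+j$, for all $I$ with $y_jy_I\neq0$. This submatrix of $\sum c_iy_i$ is diagonal, with entries $\pm c_j$.
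\end{proof}

Thus the combinations $\sum c_iy_i$ of rank at most $r$ span the same space as the $y_j$ of rank at most $r$.

\begin{Lemma}\label{tame}
\begin{itemize}
\item[(a)] Let $k<n$, $N=[n]-\{k,n\}$ and $K=\{J\subset N\mid J+k+n\text{ is short}\}$. Then {\rm(T2)} holds if and only if $|N-(J\cup J')|\geq3$ for all $J,J'\in K$.
\item[(b)] If $a,b$ occur in a partition violating {\rm(T2)} for $k$, then $k\prec a$ and $k\prec b$.
\item[(c)] If $k\prec k'$ and $k'$ is not tame, then $\{k,k',n\}$ is short. In particular, $k$ violates {\rm(T1)}.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We may shrink $J'$ so that it is disjoint from $J$. Adding the two shortness inequalities gives $\ell_{N-(J\cup J')}>\ell_k+\ell_n$. So at least two indices are missed, and (T2) says that it is never exactly two.

(b) The complement $I+a+b$ of $I'+k+n$ is long. Hence $I+n+a$ is long, whereas $I+n+k$ is short. The same applies to $b$.

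(c) If $\{j,k',n\}$ is short with $j\succ k'$, replace $j$ by $k$. If $k'$ violates (T2), then $k\in I\cup I'$ by (b).
\end{proof}

\section{The cohomology ring for an arbitrary base}\label{S2}

Let $\K$ be $\Z$ or a field. Put $\C=\C_k(\ell)$, $H=H^*(\C;\K)$ and $Z=\{z\in(S^m)^n\mid z_k=-e\}$. Let $A\subset H$ be the image of $H^*(Z;\K)$. Let $x_i\in H^m(Z;\K)$ be the pull-back of the generator of $H^m(S^m;\K)$ by $z\mapsto z_i$, so that $x_k=0$. Set
$$
y_j=x_j+(-1)^mx_n\quad(j<n),\qquad y_n=0 .
$$
Then $x_j=y_j-y_k$ for $j<n$. The monomials $y_I=\prod_{i\in I}y_i$, for $I\subset[n-1]$, form a basis of $H^*(Z;\K)$.

Let $\K[\Delta]$ be the graded-commutative algebra on generators $y_1,\dots,y_{n-1}$ of degree $m$, modulo their squares and the $y_I$ with $I\notin\Delta$. Let $M$ be the free $\K$-module on the $y_I$ with $I\in\Delta$; in $M$, other monomials are read as $0$. If $k<n$, let $\Theta_k\subset M$ be spanned by the elements
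$$
\theta_J=\sum_{\{a,b\}\subset J}y_{J-a-b+k}\qquad(J\text{ long},\ k,n\notin J),
$$
the sum being over two-element subsets. Put $\Theta_n=0$.

\begin{Proposition}\label{ring}
\begin{itemize}
\item[(a)] If $d$ is even, then $A=\K[\Delta]$.
\item[(b)] If $d$ is odd, then $A=M/2\Theta_k$ as a module. Moreover $y_k^2=0$, and $y_j^2=2y_jy_k$ for $j\neq k$.
\item[(c)] $\Theta_k=0$ if and only if $k$ satisfies {\rm(T2)}.
\item[(d)] $H/A$ is free and concentrated in degrees $\equiv-1\bmod m$. Over a field, $\dim H=2\dim A$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $W_J\subset Z$ be the submanifold on which the $z_j$, $j\in J$, coincide. By \cite[Lemma~1.3(a)]{FHS2}, which rests on \cite{FS} and does not assume domination, $H_*(Z-\C;\Z)$ is freely generated by the classes $[W_J]$ with $J$ long. By duality, $H^*(Z,\C;\K)$ has a basis indexed by the $2^{n-1}$ long sets. The element indexed by $J$ has degree $m(|J|-1)$ and maps to the class $w_J\in H^*(Z;\K)$ dual to $W_J$. Since $H^*(Z;\K)$ also has rank $2^{n-1}$, the exact sequence of $(Z,\C)$ gives (d). It also shows that $A$ is the quotient of $H^*(Z;\K)$ by the span of the $w_J$.

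For any $i\in J$, the manifold $W_J$ is the transverse intersection of the diagonals $z_j=z_i$, $j\in J-i$. Hence, up to sign,
$$
w_J=\prod_{j\in J-i}\big(x_j+(-1)^mx_i\big).
$$
If $n\in J$, this is $y_{J-n}$. These classes are exactly the monomials of the non-faces.

Now let $n\notin J$. For each $j\in J$ the set $J-j+n$ is long, so $J-j$ is a non-face. If $m$ is odd, then $w_J=\prod(y_j-y_i)=\sum_{j\in J}\pm y_{J-j}$ gives no new relation. This proves (a).

If $m$ is even, then $y_k^2=0$ and $y_j^2=(x_j+y_k)^2=2y_jy_k$ for $j\neq k$. For $I\subset[n-1]-k$ one has
$$
\prod_{j\in I}x_j=y_I-y_k\sum_{j\in I}y_{I-j}.
$$
If $k\in J$, taking $i=k$ shows that $w_J$ is again a combination of the $y_{J-j}$. If $k\notin J$, then
$$
w_J=\sum_{j\in J}\ \prod_{h\in J-j}x_h=\sum_{j\in J}y_{J-j}-2y_k\sum_{\{a,b\}\subset J}y_{J-a-b}.
$$
This proves (b). Finally, $\theta_J\neq0$ means that some $J-a-b+k$ is a face. This is a violation of (T2), with $I=J-a-b$ and $I'=[n]-J-k-n$, and every violation arises in this way.
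\end{proof}

For $d\geq3$ it follows that $A$ is the subring $H^{m*}$ of elements of degree divisible by $m$. For $\K=\Z$, one always has $A/2A=\Z_2[\Delta]$. The group $H$ is then free, except when $d$ is odd and $k$ violates (T2), in which case it has $2$-torsion.

\section{Proof of Theorem A}\label{S3}

\begin{Lemma}\label{division}
For $d=2,4,8$, the spaces $\C_k(\ell)$ and $\C_{k'}(\ell)$ are diffeomorphic.
\end{Lemma}

\begin{proof}
View $\R^d$ as the complex numbers, quaternions or octonions, with $e=1$. Send $(z_i)$ to $(-\bar z_{k'}z_i)$. Since $u(\bar uw)=w$ for $|u|=1$, the same formula with $k$ in place of $k'$ gives the inverse.
\end{proof}

\subsection*{The case $d\geq3$}

Under the hypotheses of Theorem~A, Proposition~\ref{ring} gives $H^{m*}=\F[\Delta]$. This algebra has dimension $|\Delta|$, and multiplication by $y_j$ on it has rank $\deg j$. By Lemma~\ref{rank}, the elements of $H^m$ of rank at most $r$ span a subspace of codimension $|\{j\mid\deg j>r\}|$. So the algebra determines the non-increasing sequence $(\deg j)$, and Lemma~\ref{chow} gives $\Delta$.

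For the converse, let $m\geq3$. Then $H=A\oplus A'$, where $A'$ is the part of degree $\equiv-1\bmod m$. Poincar\'e duality identifies the $A$-module $A'$ with the dual of $A$, and $A'A'=0$ for degree reasons. So $H$ depends only on $\Delta$. The same argument works over $\Z$ when $d\geq4$ is even. For $d=2$, the converse follows from Lemma~\ref{division}.

\subsection*{The case $d=2$}

By Lemma~\ref{division} we may take $k=n$. The space $\C$ is disconnected exactly when $[n-1]$ contains a long pair, and this happens for a single chamber (\cite{KM}, \cite[\S2]{Ha2}). So assume that there is no such pair. Faces of $\Delta$ then have at most $n-4$ elements, and $A=\F[\Delta]$ vanishes in the top degree $n-3$. Since $\dim H=2\dim A$, we get $A=A^\perp$ for the Poincar\'e pairing.

\medskip\noindent\emph{Step 1: classes dual to the monomials.}
Let $U\subset Z$ consist of the $z$ which are constant on no long set. We use the conformal barycentre \cite{DE,KM}: for $z\in U$ there is a unique orientation-preserving M\"obius transformation $g(z)$ of the disc, fixing $-e$, with $g(z)z\in\C$, and it depends continuously on $z$. These transformations form a contractible group. Hence $z\mapsto g(z)z$ is homotopic in $Z$ to the inclusion of $U$.

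For $J\in\Delta$, let $T_J\subset Z$ be a torus on which the $z_j$ with $j\in J$ are free, and the other coordinates are fixed and pairwise distinct. Every set $J+i$ is short, so $T_J\subset U$. Let $\eta_J\in H^{n-3-|J|}$ be Poincar\'e dual to the image of $[T_J]$ in $\C$. Then
$$
y_j\eta_J=0\quad(j\notin J),\qquad\langle y_I\eta_J,[\C]\rangle=\pm\delta_{IJ}.
$$
As $A=A^\perp$, the $\eta_J$ are independent modulo $A$, and so form a basis of $H/A$. In particular, $H^1$ is the direct sum of $A^1$ and the span of the $\eta_J$ with $|J|=n-4$.

\medskip\noindent\emph{Step 2: an invariant module.}
The faces with $n-4$ elements are the complements in $[n-1]$ of the members of $\T$. Let $\Delta_0$ be the family of their subsets. Let $R$ be the span of the $y_I$ with $I\in\Delta-\Delta_0$, and let $B\subset H$ be the subalgebra generated by $H^1$. We claim that $R=B^\perp$.

The space $R$ is an ideal of $A$, and it is killed by the $\eta_J$ of degree one. So it is a $B$-module with no element of top degree, whence $R\subset B^\perp$. Conversely, $B^\perp\subset A^\perp=A$. If $\sum c_Iy_I\in B^\perp$ and $I$ lies in a face $J$ with $|J|=n-4$, pairing with $y_{J-I}\eta_J\in B$ gives $c_I=0$. This proves the claim.

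Thus the algebra $H$ determines the graded $B$-module $R$, the number $|\Delta|=\frac12\dim H$, and the number $|\Delta_0|=|\Delta|-\dim R$.

\medskip\noindent\emph{Step 3: recovering $\T$.}
Two members $L,L'$ of $\T$ share at least two elements. Otherwise, replacing a suitable element of $L$ by $n$ would give a long set disjoint from $L'$. Also, $\T$ is closed under increasing an index within $[n-1]$. So if some member does not contain $\{n-2,n-1\}$, then $\T$ contains the three triples of $Q=\{n-4,\dots,n-1\}$ through $n-1$, and all its members lie in $Q$. This leaves the following cases, as in \cite[\S2]{Sz}. In the second, $G$ is a non-empty final segment of $[n-3]$.
$$
\begin{array}{l|c|l}
\T&|\Delta_0|&\text{sets }S\\ \hline
\emptyset&0&\emptyset\\
\{g,n-2,n-1\},\ g\in G&2^{n-3}-2^{n-3-|G|}&G,\ \{n-2\},\ \{n-1\}\\
\text{triples of $Q$ through }n-1&2^{n-3}&\{n-1\}\\
\text{all triples of }Q&5\cdot2^{n-5}&\text{none}
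\end{array}
$$
The last column lists the subsets of $\bigcup\T$ that meet each member of $\T$ exactly once. The values of $|\Delta_0|$ are distinct, so $H$ determines $\T$ and $\Delta_0$.

\medskip\noindent\emph{Step 4: recovering the degrees.}
Put $E=[n-1]-\bigcup\T$. A face meets a member of $\T$ at most once, since two elements of a long triple form a long set with $n$. A face lies outside $\Delta_0$ if and only if it meets every member of $\T$. Hence the faces outside $\Delta_0$ have the form $S\cup I$, with $S$ in the table and $I\subset E$.

It follows that $y_jR=0$ for $j\notin E$. It also follows that $R=\bigoplus_SR_S$, where $R_S$ is the $B$-module generated by $y_S$, possibly zero.

For $j\in E$, the rank of $y_j$ on $R$ is $\deg j-\frac12|\Delta_0|$, which is non-increasing in $j$. By Lemma~\ref{rank}, these ranks are determined by the action of $H^1$ on $R$.

For $j\notin E$, the number of faces outside $\Delta_0$ containing $j$ is $\sum_{S\ni j}\dim R_S$. The non-zero $R_S$ are cyclic graded modules, hence indecomposable. By the Krull--Schmidt theorem, their pairs $(|S|,\dim R_S)$ are determined, with multiplicities. Two sets $S$ of equal size are singletons, and $\dim R_{\{j\}}$ is non-increasing in $j$. So each $\dim R_S$ is determined.

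We have now recovered every $\deg j$, and Lemma~\ref{chow} completes the proof of Theorem~A. \qed

\section{Distinguishing the bases}\label{S4}

Here $d\geq3$, the vector $\ell$ is fixed, and $\K=\Z$. A bar denotes reduction to $A/2A=\Z_2[\Delta]$. For $j<n$, let $F_j$ be the span of the $\bar y_i$ with $j\preceq i<n$. By Lemmas~\ref{order} and~\ref{rank}, $F_j$ is the span of the elements of degree $m$ and rank at most $\deg j$. It is therefore preserved by any ring isomorphism between two chain spaces of $\ell$. Write $F_j^2$ for the span of the products of two elements of $F_j$.

Suppose that $k\prec k'$ and that $k$ violates (T1). Then there is $j<n$ with
\begin{equation}\label{witness}
k\prec j\preceq k'\quad\text{and}\quad\{j,k\}\in\Delta .
\end{equation}
Indeed, take $j$ from the violation of (T1), and replace it by $k'$ if $k'\prec j$.

\begin{Proposition}\label{odd}
Let $d$ be odd. If $k\prec k'$ and $k$ is not tame, then the graded rings $H^*(\C_k(\ell);\Z)$ and $H^*(\C_{k'}(\ell);\Z)$ are not isomorphic.
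\end{Proposition}

\begin{proof}
Consider the following property, which is invariant under isomorphism.
\begin{itemize}
\item[$(P_j)$] If $u\in H^m$ and $\bar u\in F_j$, then $u^2=2w$ for some $w$ with $\bar w\in F_j^2$.
\end{itemize}
Let $j$ satisfy \eqref{witness}. Then $(P_j)$ holds for the base $k'$. Indeed, for $u=\sum c_iy_i$, summed over the vertices of $\Delta$, take
$$
w=\sum_{i<h}c_ic_hy_iy_h+\sum_{i\neq k'}c_i^2y_iy_{k'},
$$
and note that $\bar y_{k'}\in F_j$.

For the base $k$, take $u=y_j$. The solutions of $u^2=2w$ are represented by the elements of degree $2m$ in $y_jy_k+\Theta_k$. The monomial $y_jy_k$ is non-zero and does not occur in elements of $F_j^2$. Hence:
\begin{itemize}
\item[$(*)$] $(P_j)$ fails for the base $k$ if $y_jy_k$ occurs in no element of $\Theta_k$.
\end{itemize}

Suppose first that $k'$ satisfies (T2). If $k$ does not, then only one of the two rings has torsion. If $k$ does, then it violates (T1) and $\Theta_k=0$, so $(*)$ applies.

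Suppose now that $k'$ violates (T2). By Lemma~\ref{tame}(c), $j=k'$ satisfies \eqref{witness}. In degree $2m$, the group $\Theta_k$ is spanned by the $y_k\sigma_L$, where $\sigma_L=\sum_{c\in L}y_c$ and $k\notin L\in\T$. If $k'$ lies in no member of $\T$, then $(*)$ applies again.

There remains the case where $k'$ lies in a member of $\T$. We show that the groups $H^{2m}$ then have different ranks.

First, $k$ lies in no member $\{k,c,c'\}$ of $\T$. Such a triple would avoid $k'$, because $\{k,k',n\}$ is short. In the partition given by Lemma~\ref{order} for $k\prec k'$, two of $c,c',n$ would then lie in the same part. Together with $k$ they form a long set, a contradiction.

Next, if $\{k,c\}\notin\Delta$ and $c\neq k'$, then $\{k',c\}\notin\Delta$. So the rule $y_ky_c\mapsto y_{k'}y_c$, for $c\neq k,k'$, defines a linear map. It sends the span of the $y_k\sigma_L$ with $k'\notin L$ onto the degree $2m$ part of $\Theta_{k'}$. An element $y_k\sigma_L$ with $k'\in L$ lies outside this span, as it involves $y_ky_{k'}\neq0$. Thus $\Theta_k$ has larger rank than $\Theta_{k'}$ in degree $2m$.
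\end{proof}

For even $d$, the Whitehead square takes the place of the factor $2$.

\begin{Proposition}\label{even}
Let $d$ be even, $d\neq2,4,8$. If $k\prec k'$ and $k$ violates {\rm(T1)}, then $\C_k(\ell)$ and $\C_{k'}(\ell)$ are not homotopy equivalent.
\end{Proposition}

\begin{proof}
Let $P$ be the Postnikov section of $S^m$ that keeps the homotopy groups of degree at most $2m-2$. These lie in the stable range, so $P$ is a loop space. The homomorphism $[\C,P]\to H^m(\C;\Z)$ is injective, because $H^*(\C;\Z)$ is free and vanishes in degrees $m+1,\dots,2m-2$. It is surjective, because the generators $x_i$ come from maps to $S^m$.

Put $\pi=\pi_{2m-1}(S^m)$. Pulling back the next Postnikov invariant $\kappa\in H^{2m}(P;\pi)$ defines a homotopy invariant function
$$
q\colon H^m(\C;\Z)\to H^{2m}(\C;\Z)\otimes\pi,\qquad q(x_i)=0 .
$$
The multiplication of $P$ pulls $\kappa$ back to $\kappa\times1+1\times\kappa+(\iota\times\iota)\otimes c$, where $\iota$ is the fundamental class and $c\in\pi$. Restricting to $S^m\times S^m$ shows that $c$ is the obstruction to extending the folding map of $S^m\vee S^m$. This is the Whitehead square, up to sign. It has order exactly $2$, since $m$ is odd and $m\neq1,3,7$ \cite{Ad}.

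Thus $q(u+v)=q(u)+q(v)+uv\otimes c$. So $q$ takes its values in $H^{2m}(\C;\Z)\otimes\langle c\rangle=H^{2m}(\C;\Z_2)$. Since $u^2=0$, it depends only on $\bar u$. For the base $k$, the relations $y_i=x_i+y_k$ and $y_k=-x_n$ give
$$
q(\bar y_i)=\bar y_i\bar y_k\quad(i\neq k),\qquad q(\bar y_k)=0 ,
$$
and the same formulae hold for $k'$. Take $j$ as in \eqref{witness}. Then $q(F_j)\subset F_j^2$ for the base $k'$, whereas $q(\bar y_j)\notin F_j^2$ for the base $k$.
\end{proof}

\section{Tame bases}\label{S5}

\begin{Proposition}\label{untwist}
Let $d\geq3$. If $k$ is tame, then $\C_k(\ell)$ is diffeomorphic to $\C_n(\ell)$.
\end{Proposition}

The proof takes up this section. We may assume that $\ell_k<\ell_n$. Put $N=[n]-\{k,n\}$, and $F(z)=\sum_{i\in N}\ell_iz_i$ for $z\in(S^m)^N$. For $r>0$ define
\begin{gather*}
V=\{z\mid F(z)=s(z)e\text{ with }s(z)>0\},\qquad V_r=\{z\in V\mid s(z)\geq r\},\\
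K_r=\{J\subset N\mid\ell_{N-J}-\ell_J>r\}.
\end{gather*}
Call $r$ \emph{regular} if it is none of the numbers $\ell_{N-J}-\ell_J$. Then $V_r$ is a compact $SO(m)$-manifold with boundary $s^{-1}(r)$ (\cite[Theorem~3.2]{Ha1}, \cite[Proposition~3.1]{FHS2}).

The numbers $\ell_n\pm\ell_k$ are regular. Choose $\ell_n-\ell_k<\alpha<\beta<\ell_n+\ell_k$, with $\alpha$ and $\beta$ so close to the two ends that
\begin{align*}
K^+&:=K_\alpha=\{J\subset N\mid J+n\text{ short}\},\\
K&:=K_\beta=\{J\subset N\mid J+k+n\text{ short}\},
\end{align*}
and that both are regular. Let $\tau\colon S^{m-1}\to SO(m)$, $v\mapsto\tau_v$, be a smooth based clutching function for $TS^m$. It is null-homotopic in $SO(m+1)$.

\begin{Lemma}\label{glue}
If the family $\tau_v|_{V_\beta}$ is null-homotopic in $\Emb(V_\beta,\Int V_\alpha)$, then $\C_k(\ell)$ and $\C_n(\ell)$ are diffeomorphic.
\end{Lemma}

\begin{proof}
Both spaces have the form $\{(z,u)\in(S^m)^N\times S^m\mid F(z)=\gamma(u)\}$. For the base $k$ one has $\gamma(u)=\ell_ke+\ell_nu$, and for the base $n$ one has $\gamma(u)=\ell_ne+\ell_ku$. The norm $r(u)=|\gamma(u)|$ is the same in both cases, and is an increasing function of $\langle u,e\rangle$. The map $\gamma/r\colon S^m\to S^m$ has degree $1$ in the first case and $0$ in the second.

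On each of the discs $D_-=\{r\leq\beta\}$ and $D_+=\{r\geq\beta\}$, choose a smooth family of rotations taking $e$ to $\gamma(u)/r(u)$. This identifies the part of either space over $D_\pm$ with
$$
Q_\pm=\{(z,u)\in V\times D_\pm\mid s(z)=r(u)\}.
$$
The rotations can be chosen so that the boundaries $\partial V_\beta\times S^{m-1}$ are glued by $(z,v)\mapsto(\tau_vz,v)$ for the base $k$, and by the identity for the base $n$. It suffices to extend the first map to a diffeomorphism of $Q_-$.

By isotopy extension with parameters, there is a smooth family $\Psi_v$ of compactly supported diffeomorphisms of $\Int V_\alpha$ with $\Psi_v=\tau_v$ on $V_\beta$. The part of $Q_-$ over $\{\alpha\leq r\leq\beta\}$ is $(V_\alpha-\Int V_\beta)\times S^{m-1}$. Use $(z,v)\mapsto(\Psi_vz,v)$ there, and the identity elsewhere.
\end{proof}

If $V_\beta$ is empty there is nothing more to prove, so we assume that it is not.

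\subsection*{A conformal model}

Identify $S^m$ stereographically with $\R^m\cup\{\infty\}$, so that $e=0$ and $-e=\infty$. For a simplicial complex $\Gamma$ on $N$, consider the open set
$$
Y_\Gamma=\big\{x\in(S^m)^N\mid\{i\mid x_i=\infty\}\in\Gamma\big\}.
$$
The group $(\R^m)^N$ acts on it by translating each coordinate. Call a linear map $\lambda\colon\R^p\to(\R^m)^N$ \emph{$\Gamma$-admissible} if its projection to $(\R^m)^{N-(J\cup J')}$ is injective for all $J,J'\in\Gamma$.

Such a $\lambda$ makes $\R^p$ act freely and properly on $Y_\Gamma$. Indeed, suppose that $x^\nu$ and $x^\nu+\lambda(w^\nu)$ converge in $Y_\Gamma$. Then $\lambda(w^\nu)$ is bounded in the coordinates where both limits are finite, so $w^\nu$ is bounded. The same argument applies when $\lambda$ varies in a compact family. Denote the quotient manifold by $Y_\Gamma/\lambda$. The dilations $x\mapsto tx$, $t>0$, act on it.

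The diagonal map $\lambda_0\colon\R^m\to(\R^m)^N$ is $K_r$-admissible for every $r>0$, since two faces of $K_r$ cannot cover $N$. The next lemma uses the convexity that underlies the conformal barycentre \cite{DE,KM}.

\begin{Lemma}\label{model}
Let $r>0$ be regular. The projection embeds $V_r$ in $Y_{K_r}/\lambda_0$, equivariantly for $SO(m)$ and with codimension $0$. Dilations with $t\leq1$ map $V_r$ into itself. Any compact subset is mapped into $\Int V_r$ when $t$ is small.
\end{Lemma}

\begin{proof}
If $x\in V_r$ and $J=\{i\mid x_i=\infty\}$, then $r\leq s(x)\leq\ell_{N-J}-\ell_J$. So $V_r\subset Y_{K_r}$.

On the hyperbolic half-space $\{(p,h)\mid p\in\R^m,\ h>0\}$, consider the Busemann functions
$$
b_\xi=\log\frac{|\xi-p|^2+h^2}{h}\quad(\xi\in\R^m),\qquad b_\infty=-\log h .
$$
The Hessian of $b_\xi$ is positive semidefinite, and its kernel is the direction towards $\xi$. Put $B=\sum_{i\in N}\ell_ib_{x_i}$. Differentiation gives
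$$
F\big((x-p)/h\big)=(h\,\partial_hB,\,-h\,\partial_pB)\in\R e\oplus\R^m .
$$
So $(x-p)/h$ lies in $V$, with value $s>0$, exactly when $(p,h)$ is a critical point of the convex function $B+sb_\infty$. This function is strictly convex along all non-vertical geodesics.

If $x$ and $x-p$ both lay in $V$, with $p\neq0$, we would therefore have $B(0,1)<B(p,1)<B(0,1)$. So the projection is injective on $V$. At a critical point, $\partial_p^2B$ is positive definite. Hence $V$ is transverse to the translation orbits, and the projection is a local diffeomorphism.

Let $x\in\partial V_r$. As $r$ is regular, $x$ is not collinear, so the Hessian of $B+rb_\infty$ at $(0,1)$ is positive definite. Use the coordinates $p$ and $\eta=\log h$. Along the curve $\partial_pB=0$ we have $s=\partial_\eta B$, and at $(0,1)$
$$
\frac{ds}{d\eta}=B_{\eta\eta}-B_{\eta p}B_{pp}^{-1}B_{p\eta}>0 .
$$
Thus the contracting dilations point strictly inwards along $\partial V_r$, and map $V_r$ into itself.

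Finally, as $t\to0$, each $tx$ with $x\in Y_{K_r}$ tends to a collinear configuration in $\Int V_r$. Compactness and the invariance just proved give the last assertion.
\end{proof}

Put $\V=Y_K/\lambda_0$, an open subset of $\V^+=Y_{K^+}/\lambda_0$. A smooth null-homotopy of $\tau$ in $\Emb(V_\beta,\V^+)$ has compact image, so a dilation pushes it into $\Int V_\alpha$. The dilated family is homotopic to $\tau$ within $V_\beta$. By Lemma~\ref{glue}, it is thus enough to show that
\begin{equation}\label{goal}
\tau\text{ is null-homotopic in }\Emb(\V,\V^+).
\end{equation}
To do this, we let $\lambda$ vary.

\begin{Lemma}\label{bundle}
The manifolds $Y_\Gamma/\lambda$ form a locally trivial smooth bundle over the space of $\Gamma$-admissible maps $\lambda\colon\R^m\to(\R^m)^N$.
\end{Lemma}

\begin{proof}
Over a closed ball $D$ of admissible maps, they are the fibres of a submersion $\mathcal E=(D\times Y_\Gamma)/\R^m\to D$. Let $X\subset\mathcal E$ be the image of the compact set
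$$
D\times\big\{x\mid\{i\mid x_i\neq0\}\in\Gamma\big\}.
$$
Small dilations carry any compact subset of $\mathcal E$ into any neighbourhood of $X$. Choose a smooth $\varphi\colon\mathcal E\to[0,1]$ which vanishes near $X$ and equals $1$ outside a compact set $C$. Then
$$
f(x)=\int_0^1\varphi(tx)\,\frac{dt}{t}
$$
is smooth. It is proper, since $f(x)\leq c$ forces $tx\in C$ for some $t\in[\exp(-c-1),1]$.

The derivative of $f$ along the dilation flow is $\varphi$. So $f$ is a submersion on each fibre in the region $f\geq c$, once $c>\max_Cf$. Lift the coordinate vector fields of $D$ to vector fields that annihilate $f$ in this region. As $f$ is proper, their flows trivialise $\mathcal E$.
\end{proof}

\subsection*{Undoing the twist}

Let $\mathcal L$ be the space of $K$-admissible maps $\R^m\to(\R^m)^N$. By (T2) and Lemma~\ref{tame}(a), two faces of $K$ always miss at least three indices. So the complement of $\mathcal L$ is a finite union of algebraic sets of codimension at least $3m-m+1$. Hence $\mathcal L$ is $(2m-1)$-connected, and in particular $m$-connected.

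The group $G=SO(m)^N\times SO(m)$ acts on the bundle of Lemma~\ref{bundle} by
$$
(g;h)(\lambda,x)=(g\lambda h^{-1},gx).
$$
We obtain a bundle with fibre $\V$ over the Borel construction $\mathcal L_{hG}$, and so a homomorphism
$$
\Phi\colon\pi_{m-1}G\cong\pi_m(\mathcal L_{hG})\longrightarrow\pi_m(B\Diff\V)\cong\pi_{m-1}\Diff\V .
$$
If a map $S^{m-1}\to G$ takes its values in the stabiliser of some $\lambda$, its image under $\Phi$ is represented by its action on $Y_K/\lambda$. Here $Y_K/\lambda$ is identified with $\V$ along any path in $\mathcal L$.

Write $\tau_j$ for $\tau$ placed in the $j$-th factor of $SO(m)^N$. The diagonal subgroup of $G$ fixes $\lambda_0$. So the action of $\tau$ on $\V$ represents
\begin{equation}\label{sum}
\Phi(0;\tau)+\sum_{j\in N}\Phi(\tau_j;0).
\end{equation}
We show that each term vanishes in $\pi_{m-1}\Emb(\V,\V^+)$.

\medskip\noindent\emph{The term $\Phi(0;\tau)$.}
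Since $m+1\leq3m$, a generic linear map $\Lambda\colon\R^{m+1}\to(\R^m)^N$ is $K$-admissible. Its restrictions to the tangent spaces $u^\perp$ of $S^m$ form a section of the $\mathcal L$-bundle associated with $TS^m$. Hence $\pm\Phi(0;\tau)$ classifies the bundle over $S^m$ whose fibre at $u$ is $Y_K/(\Lambda|_{u^\perp})$.

The principal $\R^{m+1}$-bundle $Y_K\to Y_K/\Lambda$ is trivial. So this fibre is $(Y_K/\Lambda)\times(\R^{m+1}/u^\perp)$. As the normal bundle of $S^m$ is trivial, $\Phi(0;\tau)=0$.

\medskip\noindent\emph{The terms with $\{j\}\notin K$.}
The inclusion $\lambda$ of the $j$-th factor is $K$-admissible. The family $(\tau_j;\tau)$ fixes $\lambda$ and acts trivially on $Y_K/\lambda$. Hence $\Phi(\tau_j;0)=-\Phi(0;\tau)=0$.

\medskip\noindent\emph{The terms with $\{j\}\in K$.}
By (T1) we have $j\preceq k$. So the complex $K^j=\{J,\,J+j\mid J\in K\}$ is contained in $K^+$. For $t\in[0,1]$, let $\lambda^t$ be obtained from $\lambda_0$ by multiplying its $j$-th component by $t$. Two faces of $K^j$ always miss an index other than $j$, so every $\lambda^t$ is $K^j$-admissible.

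By Lemma~\ref{bundle}, both families in the inclusion $Y_K/\lambda^t\subset Y_{K^j}/\lambda^t$ are trivial over $[0,1]$. This identifies, up to isotopy, the inclusion at $t=1$ with the inclusion at $t=0$.

At $t=0$, the family $\tau_j$ fixes $\lambda^0$, and $\Phi(\tau_j;0)$ is its action on $Y_K/\lambda^0$. In $Y_{K^j}/\lambda^0$ the $j$-th coordinate splits off as a factor $S^m$, on which all of $SO(m+1)$ acts. Since $\tau$ is null-homotopic in $SO(m+1)$, the class $\Phi(\tau_j;0)$ vanishes in $\pi_{m-1}\Emb(\V,Y_{K^j}/\lambda_0)$. It therefore vanishes in $\pi_{m-1}\Emb(\V,\V^+)$.

\medskip
By \eqref{sum}, this proves \eqref{goal} and Proposition~\ref{untwist}. \qed

\section{Proof of Theorems B and C}\label{S6}

An isomorphism of integral cohomology rings forces $\ell$ and $\ell'$ into the same chamber. For even $d$, the cohomology is free and we apply Theorem~A over $\Z_2$. For odd $d$, we get an isomorphism of the rings $A/2A=\Z_2[\Delta]$, which is all that the proof of Theorem~A used. We may therefore assume $\ell=\ell'$ below.

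In Theorem~B, the implication (a)$\Rightarrow$(b) is clear. The implication (c)$\Rightarrow$(a) is Lemma~\ref{division} for $d=2,4,8$, and follows from Proposition~\ref{untwist} for odd $d$. For (b)$\Rightarrow$(c), it remains to treat $d$ odd and $k\prec k'$. Then $k$ is tame by Proposition~\ref{odd}, and so $k'$ is tame by Lemma~\ref{tame}(c).

Theorem~C follows in the same way from Propositions~\ref{untwist} and~\ref{even} and Lemma~\ref{tame}(c). That lemma also shows that at most one $\sim$-class satisfies (T1) without being tame.

Finally, let $d$ be even, $d\neq2,4,8$, and let $\ell=(\varepsilon,1,1,1,1,1)$ with $0<\varepsilon<1$. By Section~\ref{S3}, the spaces $\C_1(\ell)$ and $\C_6(\ell)$ have isomorphic integral cohomology rings. The index $1$ violates (T1), since $1\prec2$ and $\{1,2,6\}$ is short. So the two spaces are not homotopy equivalent. \qed

\section{Comments}

\begin{ccote}\label{sharp}
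Let $\ell=(\varepsilon,1,1,1)$ with $0<\varepsilon<1$. Then $\C_1(\ell)$ is the unit tangent bundle $T^1S^m$, and $\C_4(\ell)\approx S^m\times S^{m-1}$ \cite{Ha1,Ha2}. This example shows that three restrictions above are necessary.

If $d$ is odd and $\F$ does not have characteristic $2$, then $T^1S^m$ has the same $\F$-cohomology as $\C_4(1,1,1,2)\approx S^{2m-1}$, which comes from another chamber. So Theorem~A needs its hypothesis on $\F$.

For $d=3$, the two spaces are $\R P^3$ and $S^2\times S^1$, whose mod $2$ rings differ. So the converse in Theorem~A fails for $d=3$.

For $d=4$, the two spaces are diffeomorphic, but not equivariantly: the fixed sets of a reflection are the two spaces just found for $d=3$. So Theorem~B cannot be stated with equivariant diffeomorphisms, unlike the theorem of \cite{FHS2}.
\end{ccote}

\begin{ccote}\label{open}
Let $d$ be even, $d\neq2,4,8$, and let $k$ satisfy (T1) but not (T2). This is the case left open by Theorem~C. For $\ell=(\varepsilon,1,1,1)$ and $k=1$, the spaces $\C_k(\ell)$ and $\C_n(\ell)$ are not homotopy equivalent, by \cite{JW} and \cite{Ad}. In other cases they are diffeomorphic, by the following criterion. Let $a,b$ be as in (T2), and put $N'=N-\{a,b\}$.

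\medskip\noindent\emph{Suppose that $K$ is a union of subcomplexes $\Gamma_0,\dots,\Gamma_p$, none of which has two faces covering $N'$. Suppose also that $S^m$ has $p<m$ everywhere independent vector fields. Then $\C_k(\ell)$ and $\C_n(\ell)$ are diffeomorphic.}

\begin{proof}
By (T1) and Lemma~\ref{tame}(b), the vertex set of $K$ is $N'$. Normalising $x_a=0$ gives $\V=Y'_K\times\R^m$, where $Y'$ is formed with the coordinates in $N'$. Apply the null-homotopy of $\tau$ in $SO(m+1)$ to these coordinates, one at a time. By (T1) this stays within $\V^+$. It deforms $\tau$ to its action on the factor $\R^m$ alone. The vector fields allow us to take $\tau$ in $SO(m-p)$.

Write $\R^m=\R^p\times\R^{m-p}$, and identify $\R^p$ with the hyperplane $w_0+\dots+w_p=1$. Let $O\subset Y'_K\times\R^p$ be the open set of $(x,w)$ such that $x\in Y'_{\Gamma_i}$ whenever $w_i\geq1/(p+2)$. For every $w$, some $i$ satisfies this inequality. So the diagonal translations of $x$ act freely and properly on $O$, and $O\approx O'\times\R^m$ for some manifold $O'$.

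The set $O$ contains the graph of a partition of unity subordinate to the $Y'_{\Gamma_i}$. Shrinking $\R^p$ towards this graph isotopes $V_\beta$ into $O\times\R^{m-p}\approx O'\times\R^{2m-p}$, and the isotopy commutes with $SO(m-p)$. Since $2m-p>m$, the map $\tau$ is null-homotopic in $SO(2m-p)$. We conclude by Lemmas~\ref{glue} and~\ref{model}.
\end{proof}

For example, with $p=1$, all the chain spaces of $(1,1,1,2,2,2)$ are diffeomorphic when $d$ is even. For odd $d$, Theorem~B gives two distinct manifolds. We do not know whether the criterion is also necessary.
\end{ccote}

\end{document}
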